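\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{exex}{Extremal Example}

\begin{document}

\title{The exact colour bias of Hamilton cycles in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freschi, Hyde, Lada and Treglown found the minimum degree that forces a colour-biased Hamilton cycle in an $r$-coloured graph, and Behague, Chakraborti and Le\'on later found the size of the bias asymptotically. We determine it exactly. Our formula holds for all $n$, all $r\geq2$ and every minimum degree $\delta\geq(\frac12+\frac1{2r})n+\frac12$. When $n$ is large compared with $r$, we also determine the bias for all the remaining $\delta\geq n/2$.
\end{abstract}
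\maketitle

\section{Introduction}
If the edges of an $n$-vertex graph are coloured with $r$ colours, then each Hamilton cycle has at least $n/r$ edges of some colour. The colour-bias problem asks how much can be gained by choosing the cycle well. For integers $r\geq2$, $n\geq3$ and $n/2\leq\delta\leq n-1$, let $f(n,r,\delta)$ be the largest $t$ such that every $r$-coloured $n$-vertex graph of minimum degree at least $\delta$ has a Hamilton cycle with at least $t$ edges of one colour.

Questions of this type go back to Erd\H{o}s; see~\cite{EFLS} for the case of spanning trees. Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} showed that for two colours the threshold for a linear bias is $\delta=3n/4$. The following theorem extends this to any number of colours.

\begin{thm}[Freschi, Hyde, Lada and Treglown~\cite{FHLT}]\label{old}
Let $n,r,d\in\mathbb N$ with $r\geq2$. If $\delta\geq(\frac12+\frac1{2r})n+6dr^2$, then $f(n,r,\delta)\geq n/r+d$.
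\end{thm}

Independently, Gishboliner, Krivelevich and Michaeli~\cite{GKM} proved this with $d/2$ in place of $6dr^2$, provided that $n\geq n_0(r)$ and $d\leq n/(14r^2)$. Chen, Rong and Xu~\cite{CRX} obtained a stability version. For general $\delta$ the best previous result is asymptotic, and its proof uses the regularity lemma.

\begin{thm}[Behague, Chakraborti and Le\'on~\cite{BCL}]\label{asym}
Fix $r\geq2$ and $\frac12+\frac1{2r}\leq\alpha<1$. Then, as $n\to\infty$,
$$f(n,r,\lceil\alpha n\rceil)=(1+o(1))\min\Big\{(2\alpha-1)n,\ \frac{2\alpha n}{r},\ \frac{2n}{r+1}\Big\}.$$
\end{thm}

Our first result removes the error term, and allows $r$ to depend on $n$ in any way.

\begin{thm}\label{clean}
For all integers $r\geq2$, $n\geq3$ and $n/2\leq\delta\leq n-1$,
$$f(n,r,\delta)\geq\min\Big\{2\delta-n,\ \frac{2\delta}{r},\ \frac{2(n-1)}{r+1}\Big\}.$$
\end{thm}

In particular, the term $6dr^2$ in Theorem~\ref{old} can be replaced by $d/2$ whenever $d\leq n/(3r^2)$. This includes every case in which that theorem is not vacuous.

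Theorem~\ref{clean} comes from an exact formula, for which we need some notation.

\begin{define}\label{def}
Given integers $r\geq2$ and $1\leq\delta\leq n-1$, put
$$h:=\min\Big\{\Big\lfloor\frac{\delta-1}{r}\Big\rfloor,\Big\lfloor\frac{n-2}{r+1}\Big\rfloor\Big\},\qquad N:=n-rh,\qquad D:=\delta-rh,\qquad p:=N-h-2,$$
so that $1\leq D\leq N-1$ and $p\geq0$. Let $\ell(n,r,\delta):=2h+1$ if at least one of the following holds:
\begin{itemize}
\item[(C1)] $ND\leq2r$;
\item[(C2)] $p\leq h+2$ and $D=1$;
\item[(C3)] $p\leq h+2$ and $p(D+h)-\binom p2\leq r-1$.
\end{itemize}
Otherwise let $\ell(n,r,\delta):=2h+2$.
\end{define}

Note that $2h+2=2\min\{\lceil\delta/r\rceil,\lceil(n-1)/(r+1)\rceil\}$. For $n\geq2r^2$ the list of exceptions reduces to `$p=0$ or (C2)'.

\begin{thm}\label{mainthm}
For all integers $r\geq2$, $n\geq3$ and $(\frac12+\frac1{2r})n+\frac12\leq\delta\leq n-1$,
$$f(n,r,\delta)=\min\{2\delta-n,\ \ell(n,r,\delta)\}.$$
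\end{thm}

The values of $\delta$ not covered here are those with $2\delta-n\leq\lceil n/r\rceil$. For these, $f(n,r,\delta)$ is always $\lceil n/r\rceil$ or $\lceil n/r\rceil+1$. One might expect the first value to be correct, but parity can force an extra edge, even at Dirac's threshold.

\begin{thm}\label{low}
For each $r\geq2$ there is an $n_0$ such that the following holds. Let $n\geq n_0$, $k:=\lceil n/r\rceil$ and $n/2\leq\delta\leq(n+k)/2$. Then $f(n,r,\delta)=k$ in each of these cases:
\begin{itemize}
\item[(i)] $k$ is even or $n\equiv1\pmod r$;
\item[(ii)] $r=3$ and $3$ divides $n$;
\item[(iii)] $r=2$ and $\delta=n/2$.
\end{itemize}
In all other cases $f(n,r,\delta)=k+1$.
\end{thm}

Thus for large $n$ the function $f$ is known exactly on its whole domain. Section~\ref{sec:ex} contains the constructions for all the upper bounds. In Section~\ref{sec:main} we show that $\ell(n,r,\delta)$ is the answer to a Ramsey problem for linear forests (vertex-disjoint unions of paths), and deduce Theorems~\ref{clean} and~\ref{mainthm}. Theorem~\ref{low} is proved in Section~\ref{sec:low}.

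\section{The extremal constructions}\label{sec:ex}
The first example is the construction from~\cite{BCL,FHLT,GKM}, with attention paid to rounding.

\begin{exex}\label{ex1}
Let $1\leq t<n$. Suppose that $t$ is even and $n\leq rt$, or that $t$ is odd and $n\leq r(t-1)+1$. Then there is an $r$-coloured $n$-vertex graph of minimum degree $\lfloor(n+t)/2\rfloor$ in which every Hamilton cycle has at most $t$ edges of each colour.
\end{exex}

\begin{proof}
The hypothesis gives $\lceil(n-t)/2\rceil\leq(r-1)\lfloor t/2\rfloor$. Take a set $I$ of $\lceil(n-t)/2\rceil$ vertices of $K_n$, delete the edges inside $I$, and split $I$ into sets $V_1,\dots,V_{r-1}$ of size at most $t/2$. Give colour $i$ to the edges meeting $V_i$, and colour $r$ to the rest. A Hamilton cycle has $2|V_i|\leq t$ edges of colour $i<r$, and $n-2|I|\leq t$ edges of colour $r$.
\end{proof}

The next example consists of five constructions. Up to rounding, the first two appear in~\cite{BCL}, and the first goes back to Cockayne and Lorimer~\cite{CL}.

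\begin{exex}\label{ex2}
Let $r\geq2$ and $1\leq\delta\leq n-1$. There is an $r$-coloured $n$-vertex graph of minimum degree at least $\delta$ in which every monochromatic linear forest has at most $\ell(n,r,\delta)$ edges.
\end{exex}

\begin{proof}
Each time we choose disjoint vertex sets $S_1,\dots,S_r$ and a coloured graph $\Gamma$ on the remaining vertices. We then add every edge meeting $S_1\cup\dots\cup S_r$, and colour it with the least $i$ such that it meets $S_i$. A linear forest of colour $i$ has at most $2|S_i|$ edges outside $\Gamma$.

We first obtain the bound $2h+2$. If $n\leq(r+1)(h+1)+1$, take $S_1=\emptyset$ and $|S_i|\leq h+1$ for $i\geq2$, with $\Gamma$ a clique of colour $1$ on at most $2h+3$ vertices. Otherwise $\delta\leq r(h+1)<n$, and we take $|S_i|=h+1$ for all $i$, with $\Gamma$ edgeless.

We now obtain the bound $2h+1$ under each of the three conditions. Under (C1), take $|S_i|=h$ for all $i$. Let $\Gamma$ be an $N$-vertex graph with minimum degree $D$ and $\lceil ND/2\rceil\leq r$ edges, all of different colours.

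Under (C2), take $S_1=S_2=\emptyset$ and $|S_i|=h$ for $i\geq3$. Cover the remaining $3h+2+p\leq4h+4$ vertices by two cliques of order $2h+2$, one of colour $1$ and one of colour $2$; shared edges take either colour. The minimum degree is at least $(r-2)h+2h+1=\delta$.

Under (C3), take $S_1=\emptyset$ and $|S_i|=h$ for $i\geq2$. We need $\delta(\Gamma)\geq D+h$. Split the remaining vertices into a clique $Q$ of order $2h+2$ and a clique $P$ of order $p$. Note that $0\leq D+h-p+1\leq2h+2$. Join each vertex of $P$ to $D+h-p+1$ vertices of $Q$, spreading these edges as evenly as possible over $Q$. Since
$$p(D+h-p+1)-(2h+2)(D-h-1)=(N-1-D)(2h+2-p)\geq0,$$
each vertex of $Q$ receives at least $D-h-1$ of them. So $\delta(\Gamma)\geq D+h$. Use colour $1$ inside $Q$, and give the $p(D+h)-\binom p2$ edges meeting $P$ different colours from $\{2,\dots,r\}$.
\end{proof}

Two further examples are needed for Theorem~\ref{low}. The one with three colours is from~\cite{FHLT}.

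\begin{exex}\label{ex3}
We have $f(3k,3,2k)=k$ for $k\geq1$, and $f(2k,2,k)=k$ for $k\geq2$.
\end{exex}

\begin{proof}
Colour $K_{k,k,k}$ with one colour for each pair of parts. Exactly $2k$ edges of a Hamilton cycle meet any given part, so each colour appears $k$ times. For two colours, take a red and a blue $K_{k+1}$ that share two vertices; the shared edge takes either colour. A monochromatic linear forest then has at most $k$ edges.
\end{proof}

\section{Proof of Theorems~\ref{clean} and~\ref{mainthm}}\label{sec:main}
Following~\cite{BCL,GKM2}, we find a large monochromatic linear forest and then complete it to a Hamilton cycle. The second step is classical.

\begin{lem}[P\'osa~\cite{Posa}]\label{posa}
Let $t\geq0$ and let $G$ be a graph on $n\geq3$ vertices with $\delta(G)\geq(n+t)/2$. Then every linear forest in $G$ with at most $t$ edges lies in a Hamilton cycle.
\end{lem}

The first step is the following theorem, which is sharp for all $n$, $r$ and $\delta$ by Extremal Example~\ref{ex2}. The corresponding result for matchings is proved in~\cite{BCL}.

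\begin{thm}\label{forest}
Let $r\geq2$ and $1\leq\delta\leq n-1$. Every $r$-coloured $n$-vertex graph $G$ with $\delta(G)\geq\delta$ contains a monochromatic linear forest with $\ell(n,r,\delta)$ edges.
\end{thm}

In place of a min--max formula for linear forests we use the next lemma. It combines the closure method, applied to linear forests by Ning and Wang~\cite{NW}, with an argument modelled on that of Chv\'atal~\cite{Chv}.

\begin{lem}\label{structure}
Let $k\geq0$ and $n\geq k+2$. Let $H$ be an $n$-vertex graph that is edge-maximal subject to having no linear forest with $k+1$ edges. Then there are an integer $0\leq s\leq k/2$, a set $S$ with $|S|\leq s$, and a clique $Q$ with $|Q|\leq k+1-2s$, such that
\begin{itemize}
\item $d_H(v)\leq k-s$ for all $v\in Q$;
\item $d_H(v)\leq s$ for all $v\notin S\cup Q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $J$ be the join of $H$ with $K_{n-k-1}$. Then $J$ is not Hamiltonian, but $J+uv$ is Hamiltonian for every non-edge $uv$ of $H$. The closure lemma~\cite{BC} therefore gives $d_J(u)+d_J(v)\leq|V(J)|-1$. That is, $d_H(u)+d_H(v)\leq k$ for every non-edge $uv$.

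List the vertices of $H$ in non-increasing order of degree, and let $K$ be the longest initial segment that is a clique. As $H$ is not complete, there is a next vertex $u$; put $s:=d_H(u)$. All vertices outside $K$ have degree at most $s$, and all non-neighbours of $u$ have degree at most $k-s$. Some non-neighbour of $u$ lies in $K$, and it has degree at least $\max\{s,|K|-1\}$. Hence $s\leq k/2$ and $|K|\leq k+1-s$. Choose $S\subseteq K$ of size $\min\{s,|K|\}$ containing all neighbours of $u$ in $K$, and set $Q:=K\setminus S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forest}]
Suppose that $G$ is a counterexample. Put $k:=\ell(n,r,\delta)-1=2h+\varepsilon$, where $\varepsilon\in\{0,1\}$. If $\varepsilon=1$ then (C1)--(C3) all fail, and in particular $p\geq1$. So in both cases $n\geq k+2$.

Consider sets $C_1,\dots,C_r$ with $|C_i|=2a_i+1+\varepsilon$, for integers $0\leq a_i\leq h$. Write $A:=\sum_i a_i$, and let $\Gamma$ be the union of the complete graphs on these sets. A vertex is \emph{good} if its degree in $\Gamma$ is at least $D+A$. We call $C_1,\dots,C_r$ a \emph{system} if there are at least $N+A$ good vertices.

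We claim that a system exists. Extend the graph of colour $i$ to a graph $H_i$ on $V(G)$ that is edge-maximal with no linear forest of $k+1$ edges. Let $s_i,S_i,Q_i$ be given by Lemma~\ref{structure}, and set $a_i:=h-s_i$. Enlarge $Q_i$ to a set $C_i$ of size $k+1-2s_i$ by adding new vertices, different ones for each $i$. A vertex of $Q_i$ has at most $k-s_i-(|Q_i|-1)=s_i+|C_i\setminus Q_i|$ neighbours in $H_i$ outside $Q_i$. So every $v\in V(G)\setminus\bigcup_iS_i$ satisfies
$$\delta\leq d_G(v)\leq d_\Gamma(v)+\sum_is_i=d_\Gamma(v)+rh-A.$$
All these vertices are good, and there are at least $n-\sum_is_i=N+A$ of them. This proves the claim.

Now fix a system with $A$ minimal. Assume that $a:=a_1$ is the largest of the $a_i$, and write $b:=A-a$. Call $C_i$ \emph{big} if $a_i\geq1$. The next step adapts the removal of cycles used for matchings by Keevash and Michaeli~\cite{KM1,KM2}.

Suppose that the incidence graph between the big sets and the vertices has a cycle, through $t$ sets and $t$ vertices. Delete these $t$ vertices from every $C_i$, and decrease $a_i$ by one for each set on the cycle. Each such set has lost at least two vertices, so we can restore all sets to their required sizes by adding new vertices. Now $A$ has dropped by $t$, and each surviving vertex has lost at most $t$ neighbours. We thus have a system, contrary to minimality. So the incidence graph is a forest. There are at most $A$ big sets, and hence at most $A$ vertices lie in two or more of them. Consequently,
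\begin{equation}\label{private}
\text{at least $N$ good vertices lie in at most one big set.}
\end{equation}

Suppose first that $\varepsilon=0$. Sets that are not big are singletons, so (\ref{private}) gives $2a\geq D+A$, and hence $b<a$. A vertex outside $C_1$ has degree at most $2b<A$, so it is not good. Thus $N+A\leq2a+1$, giving $N\leq h+1$. This contradicts $p\geq0$.

From now on $\varepsilon=1$, so $ND>2r$ and $p\geq1$. We will show that (C2) or (C3) holds. Each vertex in (\ref{private}) lies in at least $D+A-(2a+1)$ of the sets of size two. As $ND>2r$, this number is less than $D$. Hence $b\leq a$.

Put $y:=D+A$ and $\mu:=\min\{y,2a+1\}$. Summing degrees over $N+A$ good vertices, and ignoring the edges inside $C_1$, we get
$$(N+A)y-(2a+2)\mu\leq\sum_{i\geq2}(2a_i+2)(2a_i+1)\leq2(r-1)+b(4a+6).$$
Since $A\leq2a$, we have $Ay-(2a+2)\mu\geq(A-2a-2)(2a+1)$. Substituting and rearranging gives $A(N-2a-5)\leq2r-ND<0$. So $a\geq1$ and $N\leq2a+4$. Writing $q:=N-a-2$, we obtain
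$$1\leq p\leq q\leq a+2\leq h+2.$$
If $D=1$ then (C2) holds, so assume that $D\geq2$.

Choose a set $P$ of $x:=q+b=N+A-|C_1|$ good vertices outside $C_1$. At least $xy-\binom x2=\sum_{j=0}^{x-1}(y-j)$ edges of $\Gamma$ meet $P$. At most $\psi(a_i)$ of them lie inside $C_i$, where
$$\psi(t):=\sum_{j=0}^{x-1}\max\{2t+1-j,0\}.$$
As $\psi$ is convex and $\psi(0)=1$, we have $\sum_{i\geq2}\psi(a_i)\leq\psi(b)+r-2$. Therefore
\begin{equation}\label{vital}
r-2\geq\sum_{j=0}^{x-1}\theta_j,\qquad\text{where }\theta_j:=D+a+b-\max\{j,2b+1\}.
\end{equation}
Note that $x-1\leq a+b+1$. If $b=a$, then $x=N-2$, $N\geq4$ and each $\theta_j$ equals $D-1$. In this case (\ref{vital}) gives $2r\geq ND+(N-4)(D-2)\geq ND$, which is false. So $b<a$. Now $\theta_j\geq D$ for $j\leq x-2$, and $\theta_{x-1}\geq D-1$. Hence $r>xD$, and so $2x<N$. That is,
\begin{equation}\label{small}
q+2b\leq a+1.
\end{equation}

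Define $\phi(t):=t(N+D-2-t)-\binom t2$. To verify (C3) we must show that $\phi(p)\leq r-1$. For the first $q$ terms in (\ref{vital}) we use $\theta_j\geq(D+a-j)-\max\{b+1-j,0\}$. For the other $b$ terms, (\ref{small}) gives $\theta_j\geq D+a-\max\{q-1,b+1\}\geq b+1$. Thus
$$r-2\geq\phi(q)-\binom{b+2}{2}+b(b+1)\geq\phi(q)-1.$$
In particular $2\phi(q)<ND$, which rearranges to $q(2a+1-q)<(a+2-q)D$. Since $2a+1-q\geq a+2-q>0$, it follows that $D>q$. Also $N>2q$. So $\phi(t)-\phi(t-1)=N+D-3t>0$ for all $t\leq q$, and $\phi(p)\leq\phi(q)\leq r-1$. Hence (C3) holds, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{clean} and~\ref{mainthm}]
Theorem~\ref{forest} and Lemma~\ref{posa} give $f(n,r,\delta)\geq\min\{2\delta-n,\ell(n,r,\delta)\}$ for every $\delta\geq n/2$. Under the hypothesis of Theorem~\ref{mainthm}, the number $t:=2\delta-n$ satisfies $t<n\leq r(t-1)$. So Extremal Examples~\ref{ex1} and~\ref{ex2} give the reverse inequality.

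For Theorem~\ref{clean}, suppose that $\ell(n,r,\delta)$ is less than both $2\delta/r$ and $2(n-1)/(r+1)$. Then $\ell(n,r,\delta)=2h+1$, $D\geq(r+1)/2$ and $p\geq r/2$. So $D\geq2$ and $ND\geq(r+4)(r+1)/4>2r$, which leaves only (C3). But if $p\leq h+2$ then
$$p(D+h)-\binom p2\geq p\Big(D-\frac12\Big)\geq\max\Big\{\frac{r^2}{4},\frac32\Big\}>r-1,$$
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{low}}\label{sec:low}
We need two more classical conditions for Hamiltonicity.

\begin{lem}[Nash-Williams~\cite{Nash}]\label{nash}
A $2$-connected $m$-vertex graph $H$ with $\delta(H)\geq\max\{(m+2)/3,\alpha(H)\}$ is Hamiltonian. Here $\alpha(H)$ is the independence number.
\end{lem}

\begin{lem}[Moon and Moser~\cite{MM}]\label{moon}
A bipartite graph with two parts of size $m\geq2$ and minimum degree greater than $m/2$ is Hamiltonian.
\end{lem}

Dirac's theorem gives $f(n,r,\delta)\geq k$. Equality holds in case (i) by Extremal Example~\ref{ex1} with $t=k$, and in cases (ii) and (iii) by Extremal Example~\ref{ex3}. In the other cases, Extremal Example~\ref{ex1} with $t=k+1$ gives $f(n,r,\delta)\leq k+1$. None of this needs $n$ to be large.

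Now assume that (i)--(iii) all fail and that $n$ is large. Then $k$ is odd and $n\geq r(k-1)+2$. Further, $n$ is even if $r\leq3$, and $\delta\geq n/2+1$ if $r=2$. Suppose for a contradiction that $G$ is an $r$-coloured $n$-vertex graph with $\delta(G)\geq\delta$ in which every Hamilton cycle has at most $k$ edges of each colour. Since $n>k+(r-1)(k-1)$,
\begin{equation}\label{parity}
\text{every Hamilton cycle of $G$ uses at least two colours an odd number of times.}
\end{equation}
Below, implicit constants depend only on $r$. We identify the colours with the unit vectors of $\mathbb Z^r$. Write $c(e)$ for the colour of an edge $e$, and $c(F)$ for the sum of the colours of the edges of a subgraph $F$. An even cycle is \emph{neutral} if $c$ takes the same value on its two perfect matchings. A \emph{cherry} is a monochromatic path with two edges.

The next fact uses switching, as in~\cite{FHLT}. The switches have the shape of those of Christoph, Nenadov and Petrova~\cite{CNP}; see also~\cite{BDLP} for related work on the parities of colour classes.

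\begin{fact}\label{switch}
Let $G_0\subseteq G$. Suppose that any two vertices of $G_0$ are joined in $G_0$ by a path of length two or three that avoids any given set of at most $24r$ other vertices. Suppose also that every path in $G_0$ on at most $24r$ vertices lies in a Hamilton cycle of $G$. Then one can delete at most $12r$ vertices from $G_0$ so that all remaining even cycles of length at most $12$ are neutral.
\end{fact}

\begin{proof}
If not, then $G_0$ has $r$ disjoint even cycles of length at most $12$ that are not neutral. For each such cycle $v_1\dots v_{2t}$ and each $2\leq i\leq t$, join $v_i$ to $v_{2t+2-i}$ by a path $R_i$ with one or two new inner vertices. The two paths
$$v_1v_2R_2v_{2t}v_{2t-1}R_3v_3\dots v_{t+1}\qquad\text{and}\qquad v_1v_{2t}R_2v_2v_3R_3v_{2t-1}\dots v_{t+1}$$
have the same vertices and the same ends, and they use different perfect matchings of the cycle. Take one path from each of the $r$ pairs, link these into a path on at most $24r$ vertices, and extend it to a Hamilton cycle.

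Exchanging the paths of the $j$th pair changes $c$ by a non-zero integer vector $\Delta_j$ with coordinate sum zero. Let $\bar c$ be the average of $c$ over the $2^r$ Hamilton cycles obtained by such exchanges. For each $i$, one of these cycles has $\bar c(i)+\frac12\sum_j|\Delta_j(i)|$ edges of colour $i$. Summing over $i$ gives $rk\geq n+r$, contrary to $k=\lceil n/r\rceil$.
\end{proof}

We split into three cases. To see that they are exhaustive, suppose that no edge joins two sets $X$ and $Y$ of size at least $n/2-100r$. If $X\cap Y\neq\emptyset$, then $|X\cup Y|\leq n/2$ by the degree condition. So $X\cap Y$ is an independent set of size at least $n/2-200r$.

\medskip
\noindent{\bf Case 1:} \emph{Any two sets of at least $n/2-100r$ vertices, disjoint or not, are joined by an edge.}

Apply this to neighbourhoods. We see that, even avoiding $90r$ other vertices, each vertex lies in a triangle and any two vertices are joined by a path of length three.

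Every path $P$ on at most $60r$ vertices lies in a Hamilton cycle. Indeed, by the case assumption $G-V(P)$ is $2$-connected and has independence number less than $n/2-100r$. So it has a Hamilton cycle by Lemma~\ref{nash}. Write $x^+$ for the successor of $x$ on this cycle, and let $u,v$ be the ends of $P$. The case assumption gives an edge $x^+y^+$ such that $xu$ and $yv$ are edges. Replace $xx^+$ and $yy^+$ by $x^+y^+$ and $xuPvy$.

By Fact~\ref{switch} there is a set $Z$ with $|Z|\leq12r$ such that all even cycles of length at most $12$ in $G':=G-Z$ are neutral. For distinct $u,v\in V(G')$, choose a path $uxyv$ in $G'$ and put
$$\sigma(u,v):=c(ux)-c(xy)+c(yv).$$
Two internally disjoint such paths form a $6$-cycle, and so give the same value. Any two such paths are internally disjoint from a third, so $\sigma$ is well defined and symmetric. Using $4$-cycles, $\sigma(u,v)=c(uv)$ for every edge $uv$ of $G'$. Using $12$-cycles, $\sigma(u,v)+\sigma(x,y)=\sigma(v,x)+\sigma(y,u)$ for all distinct $u,v,x,y$. Hence
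$$w(v):=\sigma(v,x)+\sigma(v,y)-\sigma(x,y)$$
does not depend on the choice of distinct $x,y\neq v$, and $w(u)+w(v)=2\sigma(u,v)$. In particular, all the vectors $w(v)$ are congruent modulo $2$ to a single vector $\omega$.

By taking $vxy$ to be a triangle, we see that each $w(v)$ is a signed sum of three unit vectors. So $\omega$ has one or three odd coordinates. If it has three, then every $w(v)$ is supported on them, and $G'$ uses only these three colours. Then $3k\geq n-24r$, so $r\leq3$ and $n$ is even. Either way, $n\omega$ has at most one odd coordinate.

As $w$ takes at most $r^3$ values, we can greedily choose disjoint cherries $x_zzy_z$ for $z\in Z$, with $x_z,y_z\notin Z$ and $w(x_z)=w(y_z)$. Link them into a path on at most $60r$ vertices and extend it to a Hamilton cycle $C$. Since $c(uv)=(w(u)+w(v))/2$ on $G'$,
$$c(C)=\sum_{v\notin Z}w(v)-\sum_{z\in Z}w(x_z)+2\sum_{z\in Z}c(x_zz)\equiv(n-2|Z|)\omega\equiv n\omega\pmod2.$$
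This contradicts (\ref{parity}).

\medskip
\noindent{\bf Case 2:} \emph{There are disjoint sets $X,Y$ of size at least $n/2-100r$ with no edge between them.}

Each vertex of $X$ is adjacent to all but $O(1)$ vertices of $X$, and likewise for $Y$. Extend $X,Y$ to a partition $X^*,Y^*$ of $V(G)$ in which each vertex of $X^*$ has $\Omega(n)$ neighbours in $X$, and each vertex of $Y^*$ has $\Omega(n)$ neighbours in $Y$. These properties persist if we remove $O(1)$ vertices from $X$ and $Y$, keeping $X^*$ and $Y^*$ fixed.

Every vertex cut of $G$ has size at least $2\delta-n+2$. By K\H{o}nig's theorem there is a matching $M$ between $X^*$ and $Y^*$ with $|M|=4$ if $r=2$, and $|M|=2$ otherwise. Remove $V(M)$ from $X\cup Y$.

Choose disjoint cherries, one centred at each vertex of $X^*\setminus X$ with ends in $X$, and one centred at each vertex of $Y^*\setminus Y$ with ends in $Y$. Given $M'\subseteq M$ of size two or four, add $M'$ and delete one cherry edge at each vertex of $M'$. Exactly $|M'|$ of the resulting paths run from $X$ to $Y$. So we can arrange all the paths cyclically with consecutive ends on the same side. Join consecutive ends through new common neighbours, except for one pair on each side. Join that pair by a path through all unused vertices of its side, using Lemma~\ref{posa}. This gives a Hamilton cycle $C(M')$.

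By choosing the cherries to avoid it, we can also include in this cycle any given path of bounded length in $G[X]$ or $G[Y]$. So by Fact~\ref{switch}, after removing $O(1)$ vertices we may assume that all $4$-cycles in $G[X]$ and in $G[Y]$ are neutral.

The three perfect matchings of a $K_4$ in $G[X]$ have the same pair of colours. Hence this $K_4$ contains a monochromatic triangle $T$, say of colour $\gamma$. By neutrality, each common neighbour $v\in X$ of $T$ sends a single colour $\chi(v)$ to $T$, and $c(uv)+\gamma=\chi(u)+\chi(v)$ for adjacent common neighbours $u,v$. So the vertices with $\chi(v)\neq\gamma$ form an independent set, which has size $O(1)$. After removing $O(1)$ further vertices, $G[X]$ is therefore monochromatic. The same applies to $G[Y]$.

Now choose the cherries afresh and keep them fixed. The cycle $C(M')$ has $n/2-O(1)$ edges in each of $G[X]$ and $G[Y]$. Hence $r=2$ and $n=2k$, and we may assume that $G[X]$ is red and $G[Y]$ is blue. More precisely, $C(M')$ has $|X|-|X^*\setminus X|+|M'|/2$ edges in $G[X]$. So its number of red edges is a constant plus $\sum_{e\in M'}\rho(e)$, where
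$$\rho(e):=\tfrac12+\mathbf 1[e\text{ is red}]-\#\{\text{red cherries centred at an end of }e\}.$$
Every Hamilton cycle has exactly $k$ red edges. Comparing $M$ with its subsets of size two gives $\rho(e)+\rho(e')=0$ for all distinct $e,e'\in M$. So $\rho$ vanishes on $M$. This is impossible, as $\rho(e)$ is not an integer.

\medskip
\noindent{\bf Case 3:} \emph{There is an independent set $I$ of size at least $n/2-200r$.}

Here $|I|\leq n/2$, and there are $O(n)$ non-edges between $I$ and its complement. So there are disjoint sets $X,Y$ of size $n/2+O(1)$ such that each vertex of either set has at most $n/100$ non-neighbours in the other. This property is symmetric, and persists if we remove $O(1)$ vertices from $X$ and $Y$. Write $G[X,Y]$ for the bipartite graph between them.

Call a linear forest $F$ with $O(1)$ edges \emph{suitable} if all vertices outside $X\cup Y$ have degree two in $F$, and
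$$\sum_{x\in X}(2-d_F(x))=\sum_{y\in Y}(2-d_F(y)).$$
A suitable forest can be completed to a Hamilton cycle by edges of $G[X,Y]$. Indeed, adding such edges preserves the equation. So we can greedily extend $F$ to a suitable path with one end in $X$ and one in $Y$. Equally many vertices of $X$ and of $Y$ are left, and they span a cycle in $G[X,Y]$ by Lemma~\ref{moon}. The path can be inserted into all but at most $4n/100$ edges of this cycle.

We next construct a suitable forest. Extend $X,Y$ to a partition $X^*,Y^*$ of $V(G)$ in which each vertex of $X^*$ has at least $\sqrt n$ neighbours in $Y$, and each vertex of $Y^*$ has at least $\sqrt n$ neighbours in $X$. Let $g:=|X^*|-|Y^*|=O(1)$. While $g\geq2$ and some vertex of $X^*$ has at least $\sqrt n$ neighbours in $X$, move it to $Y^*$. While $g<0$ and some vertex of $Y^*$ has at least $\sqrt n$ neighbours in $Y$, move it to $X^*$. This stops after $O(1)$ moves. Then remove the moved vertices from $X\cup Y$.

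If now $g\geq2$, then $G[X^*]$ has maximum degree $O(\sqrt n)$, and it has no isolated vertex because $|Y^*|<n/2$. So $G[X]$ has a matching of size $\Omega(\sqrt n)$. If $g<0$, the same holds for $G[Y]$. We can thus form a forest $F$ from the following vertex-disjoint pieces:
\begin{itemize}
\item a cherry centred at each vertex of $X^*\setminus X$ with ends in $Y$, and a cherry centred at each vertex of $Y^*\setminus Y$ with ends in $X$;
\item a matching of $2\lfloor g/2\rfloor$ edges in $G[X]$ if $g\geq0$, or of $|g|$ edges in $G[Y]$ if $g<0$.
\end{itemize}
Then $F$ is suitable unless $g$ is positive and odd. In that case, every $x\in X\setminus V(F)$ has a neighbour $u\in X^*$. Add the edge $xu$, and if $u\notin X$ delete one edge of the cherry at $u$. The resulting forest $F_x$ is suitable.

Fix one suitable forest $F_0$, and complete it to a Hamilton cycle $C_0$. Adding to $F_0$ a path of bounded length in $G[X,Y]-V(F_0)$ keeps it suitable, so Fact~\ref{switch} applies to this graph. After removing $O(1)$ vertices from $X$ and $Y$, we may therefore assume that all $4$-cycles in $G[X,Y]$ are neutral. All but $O(1)$ edges of $C_0$ lie in $G[X,Y]$.

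We claim that, after exchanging $X$ and $Y$ if necessary, each $x\in X$ sends a single colour $\chi(x)$ to $Y$. Suppose that $c(x_0y)\neq c(x_0y')$ for some $x_0\in X$ and $y,y'\in Y$. Let $X'\subseteq X$ be the set of common neighbours of $y$ and $y'$, so $|X\setminus X'|\leq n/50$. Neutrality gives $c(xy)=c(x_0y)$ for all $x\in X'$. The $4$-cycles through $y$ then show that each $v\in Y$ sends a single colour $\chi(v)$ to $X'$. Suppose that $c(xv)\neq\chi(v)$ for some edge $xv$ with $x\in X$ and $v\in Y$. For any other neighbour $v'\in Y$ of $x$, a $4$-cycle $xvx'v'$ with $x'\in X'$ gives $c(xv)+\chi(v')=\chi(v)+c(xv')$. So $\chi(v')=\chi(v)$. Thus all edges between $X'$ and the neighbours of $x$ in $Y$ have one colour. But $C_0$ has at least $0.94n-O(1)>k$ such edges. Hence each $v\in Y$ sends a single colour to $X$, and the claim follows.

Now repeat the construction of $F$ with the current sets $X$ and $Y$. Each cherry is chosen from $\Omega(\sqrt n)$ neighbours, and the matching from $\Omega(\sqrt n)$ disjoint edges. So by the pigeonhole principle we can ensure the following. The two ends of any cherry ending in $X$ have the same value of $\chi$. All matching edges have the same colour and, if they lie in $X$, the same pair of values of $\chi$ at their ends. Put
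$$\Phi(F):=c(F)+\sum_{x\in X}(2-d_F(x))\chi(x).$$
By our choices, $\Phi(F)$ has at most one odd coordinate, and none if $g\geq0$. If $F$ is suitable, then its completion $C$ has $c(C)=\Phi(F)$, contrary to (\ref{parity}).

So $g$ is positive and odd. Then $n$ is odd, and hence $r\geq4$. For each $x\in X\setminus V(F)$, the completion $C_x$ of $F_x$ satisfies
$$c(C_x)=\Phi(F)+c(xu)-\chi(x)-\beta,$$
where the unit vector $\beta$ is $\chi(u)$ or the colour of the deleted edge. So the coordinates of $\Phi(F)$, which are all even, sum to $n+1\geq r(k-1)+3$. Hence one of them is at least $k+3$, or two of them are at least $k+1$.

In the first case, any $C_x$ has at least $k+1$ edges of one colour. For the second case, the cycle $C_0$ shows that $\chi$ takes each value at most $k/2+O(1)\leq n/8+O(1)$ times on $X$. So we can choose $x$ such that $\chi(x)$ is neither of the two colours in question. One of these colours also differs from $\beta$, and it appears at least $k+1$ times on $C_x$. This contradiction completes the proof. \qed

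\section{Concluding remarks}
For each $r$, our results leave only finitely many values of $f(n,r,\delta)$ undetermined. All of them have $k=\lceil n/r\rceil$ odd and $2\delta-n\leq k$, and each equals $k$ or $k+1$. Some lower bound on $n$ is needed in Theorem~\ref{low}. For example, $\ell(14,3,7)=5$ by (C2), so $f(14,3,7)=5$, although none of (i)--(iii) holds.

\begin{question}
Is there an absolute constant $K$ such that Theorem~\ref{low} holds with $n_0=Kr$?
\end{question}

Freschi, Hyde, Lada and Treglown~\cite{FHLT} asked for a digraph version of Theorem~\ref{old}. For consistently oriented cycles, no degree condition suffices. Indeed, split the vertices of the complete digraph into $r$ equal classes, and colour each edge by the class of its tail. Every directed Hamilton cycle then has exactly $n/r$ edges of each colour.

\end{document}
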